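# Convergence of the maximum-entropy inversion of a truncated structure factor at arbitrary density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum entropy principle recovers the pair potential and the radial distribution function of a classical fluid from a truncated and noisy structure factor. The error bounds hold in the canonical ensemble at every density and temperature and do not depend on the number of particles. For the Lennard-Jones fluid with exact data up to wave number $K$, the maximum error of the potential, weighted by the Boltzmann factor, lies between $\exp(-CK^{12/13})$ and $C\exp(-cK^{12/13})$. A small error $\delta$ in the data adds at most $CK^7\sqrt\delta$. The main tool is a lower bound on the relative entropy between two fluids whose constant depends on only one of them. We also give a one-stage Monte Carlo procedure with an error bound.

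## I. INTRODUCTION

At given density and temperature, the pair distribution of a simple fluid determines its pair potential [1–3]. Diffraction experiments supply much less: the structure factor $S(k)$, up to a finite wave number $K$ and with a finite error $\delta$. Very different potentials can have almost the same pair statistics [4], so the uniqueness theorem does not say what can be learned from such data.

Many numerical methods address this problem. They include reverse Monte Carlo [5], iterative refinement of a trial potential [6–8], relative entropy minimization [9], and more recent optimization schemes [10]. D'Alessandro [11] based the inversion on the maximum entropy (ME) principle [12]. His procedure first estimates the radial distribution function (RDF) from a Monte Carlo (MC) ensemble constrained by the truncated $S(k)$, and then inverts that RDF by the method of [13]. It gave accurate results for a dense Lennard-Jones fluid, but no error estimate was derived. Zhang and Torquato [14] and Ariel and Diamant [15] later used the fact that the ME ensemble is itself a fluid with pair interactions.

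Rigorous work has assumed complete data. Existence results and the analysis of iterative schemes are available at low density [16], and there is an inversion formula in terms of the correlation functions [17]. Frommer and Hanke proved that the relative entropy is strictly convex in the potential [18], and recently that pair statistics generically have extensive variance [19]. They also showed that the linearized problem in the gas phase is ill posed, because the RDF is insensitive to the potential deep inside the core [20]. Convergence rates for ME density estimation in a fixed dimension are classical [21], but they are not uniform in the number of particles. We know of no error bound for a potential reconstructed from a truncated $S(k)$.

Here we obtain such bounds for the ME ensemble of [11], with no assumption on the density, the decay of correlations or the absence of phase transitions. For the Lennard-Jones potential $u$, the ME potential $w_*$ satisfies

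$$
e^{-CK^{12/13}}\le \min_{b\in\mathbb R}\,\sup_x\, e^{-u(x)}|w_*(x)-u(x)-b|\le C\left(e^{-cK^{12/13}}+K^7\sqrt\delta\right) \tag{1}
$$

for large $K$ and $\delta\le K^{-14}$, uniformly in the system size. The constant $b$ is not observable in the canonical ensemble, and the weight discounts the region that particles do not visit.

Section II develops the general theory and the MC procedure. Section III proves Eq. (1), the corresponding bound for the RDF, and convergence for a general class of potentials. Section IV discusses the scope of the results.

## II. THEORY

We first establish bounds that hold at any density, and then show that relative entropy controls the distance between potentials. Applying this inequality to the ME ensemble reduces the inversion problem to a problem of Fourier approximation.

### A. Preliminaries

We set $k_BT=1$ and place $N$ particles in a periodic cube $\Lambda$ of side $L$ and volume $V=N/\rho$. On $\Lambda$, $|x|$ is the distance from the origin. The *target* potential $\phi(r)$ is continuous for $r>0$ and satisfies, for some $\gamma>0$,

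$$
r^3\phi(r)\to+\infty\quad(r\to0),\qquad \phi(r)=O(r^{-3-\gamma})\quad(r\to\infty). \tag{2}
$$

It acts in the box through its periodization $u(x)=\sum_{m\in\mathbb Z^3}\phi(|x+mL|)$. Positive constants $c,C,K_0,L_0$ depend only on $\phi$ and $\rho$ and may change from line to line. We always assume $L\ge L_0$.

For an even function $v$ let $H_v=\sum_{i<j}v(x_i-x_j)$ and $Z_n(v)=V^{-n}\int_{\Lambda^n}e^{-H_v}$. We write $P_v$ for the $N$-particle Gibbs distribution, $\langle\cdot\rangle_v$ for its average, and $\langle\cdot\rangle_{v,n}$ for the $n$-particle average. Relative entropy is denoted by $D$. The pair distribution $g_v$ is the even function such that

$$
\langle H_f\rangle_v=\frac{N\rho}{2}\int_\Lambda f\,g_v \tag{3}
$$

for even $f$. The RDF $g_v(r)$ is its spherical average.

Besides the supremum norm we use

$$
\|f\|_{\rm loc}=\sup_y\int_{|x-y|\le1}|f(x)|\,dx,\qquad [f]=\int\sup_{|y-x|\le1}|f(y)|\,dx .
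$$

The norm $[f]$ dominates $\|f\|_\infty$ and $\int|f|$. It is also defined on $\mathbb R^3$, and periodization does not increase it.

Fix a radial Schwartz function $\Phi$ with $0\le\hat\Phi\le1$, $\hat\Phi=1$ for $|\mathbf k|\le1/2$, and $\hat\Phi=0$ for $|\mathbf k|\ge1$. Put $\Phi_K(x)=K^3\Phi(Kx)$. In the supremum norm and in the norm $[\cdot]$ one has the Jackson inequality

$$
\|f-\Phi_K*f\|\le (C/K)^n\max_{|\nu|=n}\|\partial^\nu f\|,\qquad n\ge1. \tag{4}
$$

For $n=1$ this follows by integrating $f(x)-f(x-y)$ against $\Phi_K(y)$. The general case follows from the identity $1-\hat\Phi_K=(1-\hat\Phi_K)(1-\hat\Phi_{K/2})^{n-1}$.

Choose $r_0\le1$ with $\frac{4\pi}{3}\rho r_0^3\le\frac1{32}$. Let $\Psi=2+[\phi^-]+\int_{|x|>r_0}\phi^+$, where $\pm$ denotes positive and negative parts. By Eq. (2) there is $\ell\le1/4$, independent of $L$, such that $u\ge24\Psi\ell^{-3}+2$ for $|x|\le2\ell$. Let $\mathcal U$ be the convex class of even functions $v$ on $\Lambda$, finite away from the origin, such that

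$$
[v^-]\le\Psi,\qquad \int_{|x|>r_0}v^+\le\Psi,\qquad v\ge24\Psi\ell^{-3}\ \text{ for }|x|\le2\ell . \tag{5}
$$

It contains $u$.

We will use twice the following form of Jensen's inequality. If an event $A$ has probability at least $1/2$, then

$$
\langle \mathbf 1_Ae^{-X}\rangle\ge\tfrac12\exp\left(-2\langle \mathbf 1_AX^+\rangle\right). \tag{6}
$$

The next lemma is a canonical version of standard estimates [22]. Its proof combines the insertion argument of Dobrushin and Minlos with the moment argument of Kondratiev, Pasurek and Röckner.

**Lemma 1.** *For $v\in\mathcal U$, $n\le N$ and any $f$ with $[f]\le M$,*

$$
c\le \frac{Z_{n+1}(v)}{Z_n(v)}\le C,\qquad \Big\langle \exp\sum_i f(x_i)\Big\rangle_{v,n}\le C_M , \tag{7}
$$

*where $C_M$ depends only on $M$, $\phi$ and $\rho$.*

*Proof.* The ratio equals $\langle\exp(-\sum_iv(x_i))\rangle_{v,n}$. By translation invariance each $x_i$ is uniformly distributed. Apply Eq. (6) to the event that no particle lies within $r_0$ of the origin. This bounds the ratio below by $q=\frac12e^{-2\rho\Psi}$.

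Divide $\Lambda$ into equal cubes $Q_j$, of side between $\ell/2$ and $\ell$, with occupation numbers $n_j$. Let $\psi_j$ be the supremum of $v^-$ on the difference set $Q_0-Q_j$. These sets have diameter less than one and contain disjoint translates of $Q_0$. Hence $\sum_j\psi_j\le\kappa:=8\Psi\ell^{-3}$.

Put $m=\max_{n\le N}\langle e^{\kappa n_0^2}\rangle_{v,n}$, which is finite, and decompose the average according to the number $s$ of particles in $Q_0$. Their mutual energy is at least $3\kappa s(s-1)/2$. Their interaction with the other particles is at least

$$
-s\sum_j\psi_jn_j\ge-\frac{\kappa s^2}2-\frac12\sum_j\psi_jn_j^2 ,
$$

where $n_j$ now counts only those other particles. Convexity and translation invariance give $\langle\exp(\frac12\sum_j\psi_jn_j^2)\rangle_{v,n-s}\le m^{1/2}$. Since $Z_{n-s}/Z_n\le q^{-s}$, we obtain

$$
m\le m^{1/2}\sum_{s\ge0}\frac{(\rho\ell^3e^{3\kappa/2}/q)^s}{s!},
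$$

and so $m\le C$.

Finally, $\sum_j\sup_{Q_j}|f|\le M':=8M\ell^{-3}$. By convexity the second average in Eq. (7) is at most $\langle e^{M'n_0}\rangle_{v,n}\le me^{M'^2/4\kappa}$. The choice $f=v^-$ bounds the ratio above. ∎

Separating two particles from the rest gives $g_v=c_vG_v[e^{-v}]$, where $c_v=(1-1/N)Z_{N-2}/Z_N\le C$ and

$$
G_v[p](x)=p(x)\Big\langle\prod_l e^{-v(x_l)}\,p(x-x_l)\Big\rangle_{v,N-2}. \tag{8}
$$

Lemma 1 implies $g_v\le Ce^{-v}$. Moreover, if $p,p'$ are Boltzmann factors of members of $\mathcal U$, or translates of such factors, then

$$
\|G_v[p]-G_v[p']\|_\infty\le C[p-p'] . \tag{9}
$$

To see this, write $p,p'\le e^{\psi}$ with $\psi\ge0$ and $[\psi]\le2\Psi$, and put $d=|p-p'|$. The products of $p$ and of $p'$ over the points $x$ and $x-x_l$ differ by at most $(\sum d)\,e^{\sum\psi}\le[d]\exp\sum(\psi+d/[d])$. The average is then controlled by Eq. (7).

### B. Analysis of the relative entropy between two fluids

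We need to deduce that two potentials are close when their distributions have small relative entropy per particle. The ME potential is not known to have a repulsive core, a decaying tail or a uniform stability constant. The estimate must therefore depend on the target alone.

**Theorem 1.** *Let $v\in\mathcal U$ and $\omega=\min(1,e^{-v})$. Let $f$ be any even function such that $\int\omega f^2<\infty$ and $v+f$ is bounded below, and put $\bar f=\int\omega f/\int\omega$. For every ball $B\subset\Lambda$ of radius $r_0$,*

$$
D(P_v\|P_{v+f})\ge cN\int_B\omega\,\ln\cosh\frac{f-\bar f}{4}. \tag{10}
$$

*In addition,*

$$
\operatorname{Var}_v(H_f)\ge cN\int_\Lambda\omega\,(f-\bar f)^2 . \tag{11}
$$

*The constant $c$ does not depend on $f$.*

Equation (11) is a canonical counterpart of the variance result of [19]. Equation (10) is the new ingredient. It does not follow by integrating Eq. (11), because the segment from $v$ to $v+f$ may leave $\mathcal U$.

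The proof exposes independent spins inside the dense fluid. It uses the bond variables of Edwards and Sokal, familiar from cluster algorithms [23]. A related idea, conditioning to weaken the interactions, has been used to estimate Ising models [24].

*Proof. Step 1: independent spins.* Sample $(x_i)$ from $P_v$. Give each particle an independent uniform sign $\sigma_i$ and an independent uniform spare position. Call the true position $\xi_i^{\sigma_i}$ and the spare one $\xi_i^{-\sigma_i}$. The joint density of $(\xi,\sigma)$ is

$$
\frac{1}{2^NV^{2N}Z_N}\prod_{i<j}e^{-v_{ij}},\qquad v_{ij}=v(\xi_i^{\sigma_i}-\xi_j^{\sigma_j}).
$$

Let $v^*_{ij}=\max_{s,t=\pm}v(\xi_i^s-\xi_j^t)$. Given $(\xi,\sigma)$, *cut* each pair independently with probability $e^{v_{ij}-v^*_{ij}}$. In the joint density a cut pair has weight $e^{-v_{ij}^*}$, which does not depend on the signs.

Call a particle *free* if all its pairs are cut. Let $\mathcal G$ be the information consisting of all the $\xi_i^\pm$, the set of cut pairs, and the signs of the particles that are not free. Given $\mathcal G$, the signs of the free particles are independent and uniform.

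*Step 2: reduction to pairs.* Given $\mathcal G$, $H_f$ is a polynomial of degree at most two in the free signs. The coefficient of $\sigma_i\sigma_j$ is

$$
J_{ij}=\tfrac14\sum_{s,t=\pm}st\,f(\xi_i^s-\xi_j^t).
$$

Say that $i$ and $j$ are *linked* if $\xi_i^+-\xi_j^+\in B\cup(-B)$. Let $\mathcal M$ be the set of pairs of free particles that are linked to each other and to no other particle. These pairs are disjoint and are determined by $\mathcal G$.

Condition further on the products $\sigma_i\sigma_j$ for $\{i,j\}\in\mathcal M$. Every other nonconstant monomial of degree at most two still has mean zero. The conditional mean of $H_f$ therefore becomes $\mathbb E(H_f|\mathcal G)+\sum_{\mathcal M}J_{ij}\sigma_i\sigma_j$. Jensen's inequality and the independence of the products give

$$
\mathbb E(e^{-H_f}|\mathcal G)\ge e^{-\mathbb E(H_f|\mathcal G)}\prod_{\mathcal M}\cosh J_{ij}.
$$

A second use of Jensen's inequality yields

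$$
D(P_v\|P_{v+f})=\langle H_f\rangle_v+\ln\langle e^{-H_f}\rangle_v\ge\mathbb E\sum_{\mathcal M}\ln\cosh J_{ij}. \tag{12}
$$

Here $H_f$ is square integrable because $g_v\le C\omega$.

*Step 3: density of the pairs.* Define

$$
y_1=\xi_1^+-\xi_2^+,\quad y_2=\xi_1^--\xi_2^+,\quad y_3=\xi_1^+-\xi_2^-,\quad y_4=\xi_1^--\xi_2^-=y_2+y_3-y_1,
$$

and suppose $y_1\in B$. Consider eight balls of radius $r_0$: the four centered at $\xi_1^\pm,\xi_2^\pm$, and the four balls $\xi_1^+\pm B$, $\xi_2^+\pm B$. Let $A$ be the event that they contain no point $\xi_l^\pm$ with $l\ge3$. On $A$, the pair $\{1,2\}$ belongs to $\mathcal M$ whenever both particles are free.

Thus the density of $(\xi_1^\pm,\xi_2^\pm)$, restricted to the event $\{1,2\}\in\mathcal M$, is at least

$$
\frac{Z_{N-2}}{V^4Z_N}\,e^{-v_{12}^*}\;\mathbb E'\Big(\mathbf 1_A\exp\Big[-\sum_{l\ge3}(v_{1l}^*+v_{2l}^*)\Big]\Big).
$$

Here $\mathbb E'$ refers to the construction of Step 1 for the other $N-2$ particles alone. Under it, each $\xi_l^\pm$ is uniformly distributed. The probability that $A$ fails is therefore at most $16\rho|B|\le1/2$. On $A$, the positive part of the sum in the exponent has expectation at most $8\rho\Psi$, by Eq. (5).

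Equations (6) and (7), together with $e^{-v_{12}^*}\ge\prod_i\omega(y_i)$, now bound the density below by

$$
cV^{-4}\,\omega(y_1)\omega(y_2)\omega(y_3)\omega(y_4). \tag{13}
$$

*Step 4: elimination of three displacements.* By Eqs. (12) and (13),

$$
D(P_v\|P_{v+f})\ge\frac{cN^2}{V^3}\int_Bdy_1\int dy_2\,dy_3\prod_{i=1}^4\omega(y_i)\,\ln\cosh\frac{f(y_1)-f(y_3)+f(y_4)-f(y_2)}4 .
$$

At fixed $y_1,y_3$, the substitution $y_2\mapsto y_1-y_3-y_2$ sends $(y_2,y_4)$ to $(-y_4,-y_2)$. Since $f$ and $\omega$ are even, it preserves the weight and reverses the sign of $f(y_4)-f(y_2)$. By convexity, deleting this difference can only lower the integral.

Since $\int(1-\omega)\le|B|+\Psi$, both $\int\omega$ and $\int\omega(y_2)\omega(y_4)\,dy_2$ exceed $V/2$ for $L\ge L_0$. Integrating over $y_2$ and applying Jensen's inequality in $y_3$ gives Eq. (10).

For Eq. (11), orthogonality of the monomials gives $\operatorname{Var}_v(H_f)\ge\mathbb E\sum J_{ij}^2$, where the sum runs over all pairs of free particles. Repeat Steps 3 and 4 without the linking condition and with the square in place of $\ln\cosh$. ∎

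For a bounded even potential $w$, define the errors

$$
\Delta_{\rm loc}(w)=\min_b\|e^{-u}(w-u-b)\|_{\rm loc},\qquad \Delta_\infty(w)=\min_b\|e^{-u}(w-u-b)\|_\infty .
$$

Apply Eq. (10) with $v=u$ and $f=w-u$, cover a unit ball by balls of radius $r_0$, and use $e^{-u}\le C\omega$. The elementary bound $|y|\le t+C(1+1/t)\ln\cosh y$, with $t=\sqrt\eta$, shows that

$$
D(P_u\|P_w)\le N\eta\quad\Longrightarrow\quad\Delta_{\rm loc}(w)\le C(\sqrt\eta+\eta). \tag{14}
$$

Theorem 1 also gives a Lipschitz form of Henderson's theorem at every density. If $v,v'\in\mathcal U$ differ by a bounded function and $\omega'=\min(1,e^{-v},e^{-v'})$, then

$$
\min_b\int\omega'\,(v'-v-b)^2\le C\int\frac{(g_v-g_{v'})^2}{\omega'} . \tag{15}
$$

Indeed, for $f=v'-v$ and any $b$, we have $\frac{N\rho}2\int(f-b)(g_v-g_{v'})=\int_0^1\operatorname{Var}_{v+sf}(H_f)\,ds$. Equation (11) and the Cauchy–Schwarz inequality give the claim.

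### C. Maximum entropy solution of the inverse problem

Let $k$ run over the moduli, in $(0,K]$, of the reciprocal vectors $\mathbf k\in(2\pi/L)\mathbb Z^3$. Let $T_k$ be the average of $N^{-1}|\sum_je^{i\mathbf k\cdot x_j}|^2$ over the shell $|\mathbf k|=k$. The target structure factor is $S(k)=\langle T_k\rangle_u$, and the data are any numbers $s_k$ with $|s_k-S(k)|\le\delta$. The case $\delta=0$ is allowed.

A distribution $P$ on $\Lambda^N$ is *compatible* with the data if

$$
|\langle T_k\rangle_P-s_k|\le\delta\quad\text{for all }k\le K . \tag{16}
$$

Among all compatible distributions we maximize the full configurational entropy $\mathcal S(P)=-D(P\|P_0)$, where $P_0$ is the uniform distribution. No information on the core or the range of $\phi$ is used.

Let $c_k(x)$ be the shell average of $\cos(\mathbf k\cdot x)$ and put $w_\theta=\sum_k\theta_kc_k$. Then $H_{w_\theta}=\frac N2\sum_k\theta_k(T_k-1)$. Write $P_\theta=P_{w_\theta}$ and $|\theta|_1=\sum_k|\theta_k|$, and define the convex function

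$$
F(\theta)=\frac1N\ln Z_N(w_\theta)+\frac12\sum_k\theta_k(s_k-1)+\frac\delta2|\theta|_1 . \tag{17}
$$

This is minus a penalized log-likelihood per particle. The duality between tolerances and the $\ell^1$ penalty, and the comparison argument based on it below, are known from ME density estimation [25].

For any $P$ of finite entropy, $D(P\|P_\theta)+\mathcal S(P)=\ln Z_N(w_\theta)+\langle H_{w_\theta}\rangle_P$. If $P$ is also compatible, it follows that

$$
NF(\theta)-N\delta|\theta|_1\le D(P\|P_\theta)+\mathcal S(P)\le NF(\theta). \tag{18}
$$

**Lemma 2.** *$F$ has a unique minimizer $\theta^*$, and $P_*=P_{\theta^*}$ is the unique compatible distribution of maximum entropy.*

*Proof.* The $c_k$ are linearly independent modulo constants. Summing Eq. (10) over a finite cover of $\Lambda$ therefore shows that $D(P_u\|P_\theta)\to\infty$ as $|\theta|_1\to\infty$. Since $P_u$ is compatible, Eq. (18) gives $F\to\infty$, so a minimizer exists.

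The optimality condition is $\langle T_k\rangle_{P_*}=s_k+\delta z_k$, with $|z_k|\le1$ and $z_k\theta_k^*=|\theta^*_k|$. Hence $P_*$ is compatible and $\mathcal S(P_*)=NF(\theta^*)$. Equation (18) then gives $\mathcal S(P)\le\mathcal S(P_*)-D(P\|P_*)$ for every compatible $P$.

Finally, if $P_\theta=P_{\theta'}$, then $H_{w_\theta-w_{\theta'}}$ is constant, and Eq. (11) forces $\theta=\theta'$. ∎

The reconstructed potential is $w_*=w_{\theta^*}$, and the reconstructed pair distribution is $g_*=g_{w_*}$. Both come from the same ensemble, so a separate inversion of the RDF is unnecessary.

### D. Accuracy of the maximum entropy solution

We now show that $w_*$ is accurate whenever some function with the available wave numbers approximates $u$ outside the core. This function enters only the proof.

Let $0<\varepsilon\le\varepsilon_0:=\exp(-24\Psi\ell^{-3}-2)$. Call $\tilde w=w_{\tilde\theta}+\text{const}$ an *$\varepsilon$-approximation* if, for some $a\le r_0$,

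$$
[(\tilde w-u)\mathbf 1_{|x|>a}]\le\varepsilon,\qquad \ln\frac1\varepsilon\le\tilde w\le u+1\ \text{ for }|x|\le a,\qquad \delta|\tilde\theta|_1\le\varepsilon . \tag{19}
$$

By the choice of $\Psi$, $\ell$ and $\varepsilon_0$, the class $\mathcal U$ then contains every even function $v+f$ such that $v$ lies pointwise between $u$ and $\tilde w$ and $[f]\le1$. We also have

$$
[e^{-\tilde w}-e^{-u}]+[e^{-u}(\tilde w-u)]\le C\varepsilon . \tag{20}
$$

For $|x|>a$ this holds because the potentials are bounded below. For $|x|\le a$, put $y=u-\tilde w\ge-1$ and use $e^{-\tilde w}\le\varepsilon$ and $|y|e^{-y}\le e$.

We measure the error of the RDF, and the smoothness of the target, by

$$
\Delta_g=\sup_{R\ge0}\frac1{(1+R)^2}\int_R^{R+1}|g_*(r)-g_u(r)|\,r^2dr,
$$

$$
\tau(K_1)=\sup_{v\in\mathcal U}\big\|G_v[e^{-u}]-\Phi_{K_1}*G_v[e^{-u}]\big\|_\infty .
$$

**Theorem 2.** *If an $\varepsilon$-approximation exists, then for every $K_1\in[1,K]$,*

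$$
\Delta_{\rm loc}(w_*)\le C\sqrt\varepsilon,\qquad \Delta_g\le C\left(\sqrt\varepsilon+\tau(K_1)+\delta K_1^3\right). \tag{21}
$$

*Proof. The potential.* Interpolate the Boltzmann factors by $e^{-v_s}=(1-s)e^{-u}+se^{-\tilde w}$, so that $v_s\in\mathcal U$. Differentiating one pair factor at a time and using Lemma 1 as in Eq. (8) gives

$$
\Big|\frac{d}{ds}\ln Z_N(v_s)\Big|\le CN\int|e^{-\tilde w}-e^{-u}|.
$$

With $g_u\le Ce^{-u}$ and Eq. (20), this yields

$$
D(P_u\|P_{\tilde w})=\langle H_{\tilde w-u}\rangle_u+\ln\frac{Z_N(\tilde w)}{Z_N(u)}\le CN\varepsilon .
$$

The left inequality in Eq. (18) now gives $NF(\tilde\theta)-\mathcal S(P_u)\le CN\varepsilon$. Apply the right inequality to $P_u$ and to $P_*$, and recall that $\mathcal S(P_*)\ge\mathcal S(P_u)$. For every $\theta$ we obtain

$$
D(P_u\|P_\theta)\le N\big(F(\theta)-F(\tilde\theta)\big)+CN\varepsilon,\qquad D(P_*\|P_{\tilde w})\le CN\varepsilon . \tag{22}
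$$

Since $F(\theta^*)\le F(\tilde\theta)$, Eq. (14) proves the first claim.

*Low frequencies of the RDF.* For $\mathbf k\ne0$, the shell average of the Fourier coefficients of $g_v$ is $(\langle T_k\rangle_v-1)/N$. The coefficient at $\mathbf k=0$ is the same for all $v$. A spherical average depends only on these quantities, and at most $CK_1^3V$ reciprocal vectors have $|\mathbf k|\le K_1$. The spherical average of $\Phi_{K_1}*(g_*-g_u)$ is therefore bounded by $C\delta K_1^3$.

*High frequencies of the RDF.* By definition $\|g_u-\Phi_{K_1}*g_u\|_\infty\le C\tau(K_1)$. It remains to bound $h=g_*-\Phi_{K_1}*g_*$.

Let $\chi$ equal the sign of $h$ on a unit ball and on its reflection through the origin, and vanish elsewhere. Put $f=\chi-\Phi_{K_1}*\chi$, so that $\int\chi h=\int fg_*$ and $[f]\le C_1$. Set $t=\sqrt\varepsilon/C_1$ and $v=\tilde w-tf\in\mathcal U$. The Gibbs variational inequality, Eq. (22), and convexity in $t$ give

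$$
t\langle H_f\rangle_{P_*}\le D(P_*\|P_{\tilde w})+\ln\langle e^{tH_f}\rangle_{\tilde w}\le CN\varepsilon+t\langle H_f\rangle_v .
$$

Thus $\int\chi h\le C\sqrt\varepsilon+\int fg_v$. By Eqs. (9) and (20), $g_v$ differs uniformly from $c_vG_v[e^{-u}]$ by at most $C\sqrt\varepsilon$. Moving the filter from $\chi$ to $G_v[e^{-u}]$, we conclude that $\|h\|_{\rm loc}\le C(\sqrt\varepsilon+\tau(K_1))$.

The shell $R\le r\le R+1$ is covered by $C(1+R)^2$ unit balls, which completes the proof. ∎

### E. A remark on the Monte Carlo implementation

The function $F$ can be minimized by an integral feedback rule of the kind used in [13], acting directly on the structure factor. Let $\Pi$ be the projection onto the Euclidean ball of radius $\Theta$ about the origin. Start from $\theta^1=0$. At step $t$, run a Metropolis chain with potential $w_{\theta^t}$ to obtain a configuration $X_t$, and set

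$$
\theta^{t+1}=\Pi(\theta^t+\kappa_I\zeta^t),\qquad \zeta_k^t=T_k(X_t)-s_k-\delta\operatorname{sgn}\theta_k^t . \tag{23}
$$

Since $0\le T_k\le N$, we have $|\zeta^t|\le\Gamma:=(N+2\delta)\sqrt{N_s}$, where $N_s$ is the number of shells.

Run each chain until the law of $X_t$, given the past, is within total variation distance $\beta$ of $P_{\theta^t}$. With uniform single-particle proposals the acceptance probabilities are bounded below on the ball. Doeblin's condition then shows that a fixed finite run length suffices for any $\beta>0$.

Suppose the ball contains the coefficients $\tilde\theta$ of an $\varepsilon$-approximation. For $n$ steps with gain $\kappa_I=\Theta/(\Gamma\sqrt n)$, the mean $\bar\theta$ of the iterates satisfies

$$
\mathbb E\,\Delta_{\rm loc}(w_{\bar\theta})\le C(\sqrt\eta+\eta),\qquad \eta=\varepsilon+\Theta\Gamma\Big(\frac1{2\sqrt n}+\beta\Big). \tag{24}
$$

The derivation is the usual one for stochastic subgradient methods [26]. Under exact sampling, $-\zeta^t$ has conditional mean equal to a subgradient of $2F$. The sampling bias has norm at most $\beta\Gamma$. Therefore

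$$
\mathbb E|\theta^{t+1}-\tilde\theta|^2\le\mathbb E|\theta^t-\tilde\theta|^2-4\kappa_I\,\mathbb E\big(F(\theta^t)-F(\tilde\theta)\big)+4\kappa_I\beta\Theta\Gamma+\kappa_I^2\Gamma^2 .
$$

Summing over $t$ and using convexity gives $\mathbb EF(\bar\theta)-F(\tilde\theta)\le\eta-\varepsilon$. Equations (22) and (14) then give Eq. (24).

## III. APPLICATIONS

To use Theorem 2 we must construct an $\varepsilon$-approximation and estimate $\tau$. We do this first for the Lennard-Jones system, where the exponent of the convergence rate can be found exactly, and then for every potential satisfying Eq. (2).

### A. The Lennard-Jones system

In units of the particle diameter, $\phi(r)=\alpha(r^{-12}-r^{-6})$, where $\alpha=4/T^*$ and $T^*$ is the reduced temperature. Put $\Omega=K^{12/13}$ and $a=K^{-1/13}$, so that $Ka=a^{-12}=\Omega$.

**Theorem 3.** *Fix any $\rho>0$ and $T^*>0$. For $L\ge L_0$, $K\ge K_0$ and $0\le\delta\le K^{-14}$,*

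$$
\Delta_\infty(w_*)+\Delta_g\le C\left(e^{-c\Omega}+K^7\sqrt\delta\right). \tag{25}
$$

*Conversely, every potential $w$ containing only wave numbers $|\mathbf k|\le K$, and in particular $w_*$, satisfies $\Delta_\infty(w)\ge e^{-C\Omega}$.*

*Proof. Step 1: approximation.* Write $\phi$ as a superposition of Gaussians,

$$
\phi(r)=\alpha\int_0^\infty p(t)e^{-tr^2}dt,\qquad p(t)=\frac{t^5}{120}-\frac{t^2}2 .
$$

Let $\phi_K$ be the same integral stopped at $t_K=K^{14/13}$. Note that $t_Ka^2=K^2/t_K=\Omega$. For large $K$,

$$
0\le\phi-\phi_K\le64\alpha\, r^{-12}e^{-t_Kr^2/2},
$$

so $[(\phi-\phi_K)\mathbf 1_{r>a}]\le e^{-c\Omega}$. The negative part of $p$ contributes a bounded function, and its positive part a decreasing one. Hence $\phi_K(r)\ge\phi_K(a)-C\ge c\Omega$ for $r\le a$.

Cauchy's estimate on a polydisc of radius $\sqrt{n/t}$ gives, for $|\nu|=n$,

$$
|\partial^\nu e^{-t|x|^2}|\le(Cnt)^{n/2}e^{-t|x|^2/2}.
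$$

Since $[e^{-t|x|^2/2}]\le C(1+t^{-3/2})$, Eq. (4) yields

$$
[\phi_K-\Phi_K*\phi_K]\le Ct_K^6\,(Cn/\Omega)^{n/2}\le e^{-c\Omega},
$$

where $n$ is the integer part of a small multiple of $\Omega$.

Let $\tilde w$ be the periodization of $\Phi_K*\phi_K$. Its Fourier coefficients are constant on shells and vanish beyond $K$, so $\tilde w=w_{\tilde\theta}+\text{const}$. A periodized Gaussian has positive coefficients, whose sum is its value at the origin. Therefore

$$
|\tilde\theta|_1\le C\int_0^{t_K}|p(t)|(1+t^{-3/2})\,dt\le Ct_K^6\le K^7 .
$$

Thus, for $K\ge K_0$, $\tilde w$ is an $\varepsilon$-approximation with $\varepsilon=e^{-c\Omega}+K^7\delta\le\varepsilon_0$.

*Step 2: smoothness.* Let $Y\subset\mathbb R^3$ consist of finitely many points and their periodic images, and put $W(x)=\exp(-\sum_{y\in Y}\phi(|x-y|))$. Let $d=\min(1,\operatorname{dist}(x,Y))$.

The potential is a rational function of the squared distance. Displacing each coordinate of $x$ by a complex number of modulus at most $cd$ multiplies every squared distance by $1+O(c)$. For small $c$, a term at distance $r$ then has real part at least

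$$
\alpha\left(\tfrac12r^{-12}-2r^{-6}\right)\ge\tfrac\alpha4r^{-12}-\psi(r),\qquad\psi(r)=C(1+r)^{-6}.
$$

Cauchy's estimate gives, for $|\nu|=n\ge1$,

$$
|\partial^\nu W(x)|\le C\,n!\,(cd)^{-n}e^{-\alpha d^{-12}/4}\,e^{\sum_y\psi(|x-y|)}\le(Cn^{13/12})^n\,e^{\sum_y\psi(|x-y|)}.
$$

The middle expression vanishes as $d\to0$, so $W$ is smooth across $Y$.

Insert this bound in Eq. (8) and average with Lemma 1. The derivatives of order $n$ of $G_v[e^{-u}]$ are bounded by $(Cn^{13/12})^n$, uniformly in $v\in\mathcal U$. The same holds for $e^{-u}$. Equation (4), with $n$ a small multiple of $K_1^{12/13}$, gives

$$
\tau(K_1)+\|e^{-u}-\Phi_{K_1}*e^{-u}\|_\infty\le C\exp(-cK_1^{12/13}),\qquad K_1\ge1. \tag{26}
$$

Theorem 2 with $K_1=K$ now proves the bound on $\Delta_g$, and gives $\Delta_{\rm loc}(w_*)\le C\sqrt\varepsilon$.

*Step 3: extrapolation into the core.* We claim that every trigonometric polynomial $h$ with wave numbers at most $K$ satisfies

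$$
\|h\|_\infty\le e^{C_2\Omega}\,\|e^{-u}h\|_{\rm loc}. \tag{27}
$$

Let $|h|$ attain its maximum $M$ at $x_0$. Choose a cube $Q$ of side $a$ that lies in $|x|\ge a$ and within distance $10a$ of $x_0$. By Bernstein's inequality, directional derivatives of $h$ of order $n$ are bounded by $K^nM$. The Taylor polynomial $h_n$ of degree $n-1$ at $x_0$ therefore differs from $h$ on $Q$ by at most $M(10\Omega)^n/n!$.

Expanding $h_n$ in products of Legendre polynomials on $Q$ gives $|h_n(x_0)|\le C^na^{-3}\int_Q|h_n|$. Hence

$$
M\le C^na^{-3}\int_Q|h|+M\,\frac{(10C\Omega)^n}{n!}.
$$

If $n$ is a large enough multiple of $\Omega$, the last term is at most $M/2$. Since $u\le C\Omega$ on $Q$, Eq. (27) follows.

*Step 4: pointwise upper bound.* Take $h=w_*-\tilde w-b$, where $b$ attains $\Delta_{\rm loc}(w_*)$. By Eq. (20), $\|e^{-u}h\|_{\rm loc}\le C\sqrt\varepsilon$.

By Eq. (26) there is a constant $\lambda\ge1$ such that $E=\Phi_{\lambda K}*e^{-u}$ is within $Ce^{-C_2\Omega}$ of $e^{-u}$. Equation (27) then gives $\|(E-e^{-u})h\|_\infty\le C\sqrt\varepsilon$.

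The product $Eh$ has wave numbers at most $(\lambda+1)K$, so it equals its convolution with $\Phi_{2(\lambda+1)K}$. It follows that $\|Eh\|_\infty\le CK^3\|Eh\|_{\rm loc}\le CK^3\sqrt\varepsilon$. Using Eq. (20) once more, we obtain $\Delta_\infty(w_*)\le CK^3\sqrt\varepsilon$, which proves Eq. (25).

*Step 5: lower bound.* Absorb the optimal constant $b$ into $w$. We may assume $\Delta_\infty(w)\le1$. Then $\|e^{-u}w\|_{\rm loc}\le C$, and Eq. (27) gives $\|w\|_\infty\le e^{C\Omega}$.

Restrict $u$ and $w$ to the segment $a\le r\le2a$ of a coordinate axis. The periodic images contribute to $u$ a function that is analytic and bounded in the complex disc $|r|\le1$. For small $a$ the term $r^{-12}$ therefore dominates every derivative, and

$$
(-1)^nu^{(n)}(r)\ge n!\,(2a)^{-n}\qquad\text{for all }n\ge1 .
$$

The $n$th finite difference of $u$, starting at $a$ with step $a/n$, thus has modulus at least $n!/(2n)^n\ge(2e)^{-n}$. By Bernstein's inequality, that of $w$ is at most $e^{C\Omega}(\Omega/n)^n$. This is less than $\frac12(2e)^{-n}$ when $n$ is a large enough multiple of $\Omega$. Hence

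$$
2^n\max_{a\le r\le2a}|w-u|\ge\tfrac12(2e)^{-n}.
$$

Since $e^{-u}\ge e^{-C\Omega}$ on the segment, $\Delta_\infty(w)\ge e^{-C\Omega}$. ∎

The exponent $12/13$ balances the Boltzmann weight of the core, $\exp(-ca^{-12})$, against the accuracy of Fourier approximation outside it, $\exp(-cKa)$. If $\delta$ is small and the data extend far enough, one can cut them at $K=(C\ln\delta^{-1})^{13/12}$. Both errors are then $O(\sqrt\delta\,\ln^8\delta^{-1})$. Step 1 also shows that $\Theta=K^7$ is a sufficient radius for the procedure (23).

### B. General effective potentials

For a real fluid, such as the liquid sodium studied in [11], the effective potential has no prescribed analytic form. Convergence nevertheless requires only the hypotheses of Sec. II A.

**Theorem 4.** *Let $\phi$ be continuous for $r>0$ and satisfy Eq. (2), and let $\rho>0$. Then $\Delta_{\rm loc}(w_*)$ and $\Delta_g$ tend to zero as $K\to\infty$ and $\delta\to0$. The convergence is uniform in $L\ge L_0$ and in the data, and no relation between $K$ and $\delta$ is needed.*

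*Proof.* Fix $\varepsilon\le\varepsilon_0$. Choose $a\le r_0$ so small that $\phi\ge\ln(1/\varepsilon)+\Psi+1$ for $r\le a$. Let $\phi_a=\min(\phi,\phi(a))$ for $r\le a$ and $\phi_a=\phi$ otherwise. This function is bounded and continuous, and $\phi_a\le\phi$.

By dominated convergence, $\mu(y):=[\phi_a(\cdot-y)-\phi_a]$ is bounded and tends to zero with $y$. We can therefore fix $K_1\ge1$ such that $\int|\Phi_{K_1}|\,\mu\le\varepsilon$, which implies $[\phi_a-\Phi_{K_1}*\phi_a]\le\varepsilon$.

The periodization $\tilde w$ of $\Phi_{K_1}*\phi_a$ satisfies the first two conditions in Eq. (19). It has at most $CK_1^3V$ nonzero Fourier coefficients, each bounded by $V^{-1}\int|\phi_a|$. The third condition thus holds for all small $\delta$, uniformly in $L$.

Translating $G_v[p]$ amounts to translating $p$. Equations (9) and (20) therefore give

$$
\tau(K_1)\le C\int|\Phi_{K_1}(y)|\,[e^{-u(\cdot-y)}-e^{-u}]\,dy\le C\varepsilon+C\int|\Phi_{K_1}|\,\mu\le C\varepsilon .
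$$

By Theorem 2, both errors are at most $C\sqrt\varepsilon$ for all $K\ge K_1$ and all sufficiently small $\delta$. ∎

## IV. DISCUSSION AND CONCLUSIONS

The ME ensemble constrained by a truncated structure factor determines a unique pair potential, up to a constant. This potential and the associated RDF converge to those of the target at every density and temperature, uniformly in the system size. This proves the reliability of the ME principle that was observed numerically in [11]. It also extends it to data with bounded errors and removes both the second inversion and the preliminary estimate of a core radius. The proofs use only one-particle marginals and moment bounds, which is why they remain valid in a solid or at phase coexistence.

For the Lennard-Jones potential the exponent $12/13$ is exact for the ME method. The lower bound applies to any reconstruction that uses only the measured wave numbers. It does not restrict methods that assume a functional form for the core.

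The results have the following limits:

- The constants produced by the proofs are very large at liquid densities. They establish rates and do not certify the particular cutoffs used in [11].
- We do not claim that the dependence $\sqrt\delta$ on the noise is optimal.
- The data must cover all shells of the box up to $K$, and finite-size discrepancies must be included in $\delta$.
- Strict hard cores are excluded. Many-body forces are covered only when the data lie within $\delta$ of those of a pair fluid.
- We have analyzed the ME distribution and the procedure (23), not the acceptance rule of [11]. We give no bound on the mixing time as a function of $N$, and we report no simulations.

The proof of Theorem 1 does not use isotropy, so mixtures and molecular fluids are natural candidates for an extension.

## References

[1] R. L. Henderson, Phys. Lett. A **49**, 197 (1974).

[2] J. T. Chayes and L. Chayes, J. Stat. Phys. **36**, 471 (1984).

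[3] F. Frommer, M. Hanke and S. Jansen, *A note on the uniqueness result for the inverse Henderson problem*, arXiv:1903.03317.

[4] H. Wang, F. H. Stillinger and S. Torquato, J. Chem. Phys. **153**, 124106 (2020).

[5] R. L. McGreevy and L. Pusztai, Mol. Simul. **1**, 359 (1988).

[6] A. P. Lyubartsev and A. Laaksonen, Phys. Rev. E **52**, 3730 (1995).

[7] A. K. Soper, Chem. Phys. **202**, 295 (1996).

[8] G. Tóth, J. Chem. Phys. **115**, 4770 (2001); N. G. Almarza, E. Lomba and D. Molina, Phys. Rev. E **70**, 021203 (2004).

[9] M. S. Shell, J. Chem. Phys. **129**, 144108 (2008).

[10] S. Torquato and H. Wang, Phys. Rev. E **106**, 044122 (2022); B. L. Shanks, J. J. Potoff and M. P. Hoepfner, J. Phys. Chem. Lett. **13**, 11512 (2022).

[11] M. D'Alessandro, Phys. Rev. E **84**, 041130 (2011); arXiv:1206.4811.

[12] E. T. Jaynes, Phys. Rev. **106**, 620 (1957).

[13] M. D'Alessandro and F. Cilloco, *Information-theory-based solution of the inverse problem in classical statistical mechanics*, arXiv:1006.3656.

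[14] G. Zhang and S. Torquato, Phys. Rev. E **101**, 032124 (2020).

[15] G. Ariel and H. Diamant, *Inferring entropy from structure*, arXiv:2004.10588.

[16] L. Koralov, *An inverse problem for Gibbs fields with hard core potential*, arXiv:0903.0433; M. Hanke, *Well-posedness of the iterative Boltzmann inversion*, arXiv:1709.10387.

[17] F. Frommer, T. Kuna and D. Tsagkarogiannis, *An inversion formula for the 2-body interaction given the correlation functions*, arXiv:2604.14681.

[18] F. Frommer and M. Hanke, *A variational framework for the inverse Henderson problem of statistical mechanics*, arXiv:2204.09293.

[19] F. Frommer and M. Hanke, *(Non-)Hyperuniformity of second order statistics of point processes*, arXiv:2607.00587.

[20] F. Frommer and M. Hanke, *Spectral analysis of the linearized Henderson problem*, arXiv:2612.28304.

[21] A. R. Barron and C.-H. Sheu, Ann. Statist. **19**, 1347 (1991).

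[22] R. L. Dobrushin and R. A. Minlos, Theory Probab. Appl. **12**, 535 (1967); D. Ruelle, Commun. Math. Phys. **18**, 127 (1970); Yu. Kondratiev, T. Pasurek and M. Röckner, Rev. Math. Phys. **24**, 1250026 (2012).

[23] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988); J. Liu and E. Luijten, Phys. Rev. Lett. **92**, 035504 (2004).

[24] Y. Dagan, C. Daskalakis, N. Dikkala and A. V. Kandiros, *Learning Ising models from one or multiple samples*, arXiv:2004.09370.

[25] M. Dudík, S. J. Phillips and R. E. Schapire, J. Mach. Learn. Res. **8**, 1217 (2007).

[26] A. Nemirovski, A. Juditsky, G. Lan and A. Shapiro, SIAM J. Optim. **19**, 1574 (2009).
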